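\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\lea}{\stackrel{+}{<}}
\newcommand{\gea}{\stackrel{+}{>}}
\newcommand{\eqa}{\stackrel{+}{=}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1.}}

\title{Information Distance: The Optimal Error Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length $E_0(x,y)$ of a shortest self-delimiting program converting $x$
to $y$ and $y$ to $x$ equals $E_1(x,y)=\max\{K(x|y),K(y|x)\}$ up to a
logarithmic term. We determine the optimal error term. Let $n$ be the larger
of the two lengths, and let $t$ be the least of $E_1$, $\log K(x,y)$ and
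$\max\{0,\log n-E_1\}$. A computable nondecreasing function $f$ satisfies
$E_0\le E_1+f(t)+O(1)$ for all strings if and only if
$\sum_t 2^{-f(t)}/\log(t+2)$ converges. In particular, the error is bounded
whenever $E_1\ge\log n$, and this threshold is sharp. The largest error on
strings of length $n$ is $\log\log n-\log\log\log n+O(1)$. We also show that
$E_0$ does not satisfy the triangle inequality to within a constant.
\end{abstract}

\section{Introduction}

Our objects are finite binary strings, logarithms are binary, and $K$ is
self-delimiting Kolmogorov complexity with respect to a universal machine
$U$. Bennett, G\'acs, Li, Vit\'anyi and Zurek \cite{BGLVZ} compared the two
distances
\begin{align*}
 E_0(x,y)&=\min\{l(p):U(p,x)=y,\ U(p,y)=x\},\\
 E_1(x,y)&=\max\{K(x|y),K(y|x)\},
\end{align*}
where $l(p)$ is the length of $p$. Their Conversion Theorem yields
$E_1\le E_0\le E_1+O(\log E_1)$. They asked whether the error term can be
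reduced, and expected that it cannot.

For plain complexity the error is bounded; see \cite{Vi}. The same was
claimed for $K$ in \cite{Ma} and refuted by Bauwens \cite{Ba1,Ba2}, whose
results are the closest to ours. He showed that $E_0-E_1$ is
$\Omega(\log\log n)$ for some strings of length $n$, that it is always
$O(\log\log K(x,y))$, and that it is bounded for strings of equal length $n$
with $E_1\ge1.01\log n$. Our aim is to find upper and lower bounds that
meet, with no assumption on the strings.

\paragraph{Optimal Error Term.}
For $x\ne y$ put $n=\max\{l(x),l(y)\}$ and
\begin{equation}\label{e.t}
 t(x,y)=\big\lfloor\min\{E_1(x,y),\ \log K(x,y),\
   \max\{0,\log n-E_1(x,y)\}\}\big\rfloor .
\end{equation}
The main result, Theorem~\ref{t.main}, says that for computable
nondecreasing $f$ the inequality $E_0\le E_1+f(t)+O(1)$ holds for all pairs
exactly when
\begin{equation}\label{e.series}
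 \sum_{t\ge0}\frac{2^{-f(t)}}{\log(t+2)}<\infty .
\end{equation}
Thus $\log t+2\log\log\log t$ is a valid error term and
$\log t+\log\log\log t$ is not. Writing down the number $E_1$ in a
self-delimiting code would give the Kraft condition $\sum_t2^{-f(t)}<\infty$.
The denominator in (\ref{e.series}) means that about $\log\log t$ of those
bits can be saved, and no more.

\paragraph{Threshold.}
If $E_1\ge\log n$ then $t=0$, so $E_0=E_1+O(1)$, however different the two
lengths are. The threshold cannot be lowered by any unbounded amount, even
for equal lengths. Theorem~\ref{t.length} shows this, and determines the
largest error on $\{0,1\}^n$ up to an additive constant.

\paragraph{Triangle Inequality.}
One might still hope for another exact formula for $E_0$ in terms of
complexities. Section~\ref{s.triangle} shows that $E_0(x,y)-E_0(0x,1y)$ is
unbounded. This excludes every formula that is insensitive to such a trivial
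recoding. It also shows that $E_0$ violates the triangle inequality by an
unbounded amount, which answers a question of \cite{Ba2} for this distance.

\paragraph{Methods.}
Treating programs as colors of edges comes from \cite{BGLVZ}. From
\cite{Ba1,Ba2} we take the on-line allocation game, the idea of serving
requests in random-like sets with few exceptions, and the lower bound
strategy of stars with growing requests. The leading term $\log\log n$ of
the lower bound should be credited to that strategy. The new ingredients
are the two allocation algorithms of Sections \ref{s.band} and \ref{s.large},
a form of the star strategy that matches them, and the argument of
Section~\ref{s.triangle}.

\section{Kolmogorov Complexity and Requests}\label{s.prelim}

We write $\lea$, $\gea$, $\eqa$ for relations that hold to within an additive
constant. A {\em prefix machine} is a partial recursive function $F(p,x)$
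whose domain in $p$ is prefix-free for each $x$. As in \cite{BGLVZ}, for
every such $F$ there is a string $s_F$ with $U(s_Fp,x)=F(p,x)$. Two strings
are {\em comparable} if one is a prefix of the other.

We use the following standard facts \cite{LV}. First,
$\sum_y2^{-K(y|x)}\le1$. Second, if integers $m_1,m_2,\ldots$ with
$\sum_j2^{-m_j}\le1$ arrive one at a time, then pairwise incomparable strings
of these lengths can be assigned to them on arrival (the Kraft--Chaitin
theorem). Consequently $K(i)\lea g(i)$ for every computable $g$ with
$\sum_i2^{-g(i)}<\infty$.

\begin{definition}
A {\em request} $(x,y,k)$ consists of two distinct strings, its first and
second {\em ends}, and an integer $k\ge0$, its {\em level}. The {\em load}
of a string is the sum of $2^{-k}$ over the requests of which it is an end.
A sequence of requests is {\em legal} if all loads are at most 1 and no two
requests have the same set of ends and the same level. An algorithm
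{\em serves} the sequence with {\em overhead} $g$ if it assigns to each
request, on arrival, a string of length at most $k+g$, so that requests with
a common end receive incomparable strings.
\end{definition}

If a recursively enumerable sequence is legal, then $E_1(x,y)\lea k$ for all
its requests, by Kraft--Chaitin. In the other direction, the {\em standard
sequence} lists all $(x,y,k)$ such that $k>E_1(x,y)$ and $x$ precedes $y$ in
the length-increasing lexicographic order. It is enumerable, and it is legal
because $\sum_y2^{-E_1(x,y)}\le1$.

\begin{lemma}\label{l.machine}
Suppose that, uniformly in $j$, we can enumerate and serve a legal sequence.
If the $j$th service assigns $p$ to $(x,y,k)$, then
$E_0(x,y)\lea l(p)+K(j)$.
\end{lemma}
\begin{proof}
For each such assignment and each program $q$ printing $j$, put $F(qp,x)=y$
and $F(qp,y)=x$. This defines a prefix machine.
\end{proof}

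The next lemma is the coloring argument of \cite{BGLVZ}.

\begin{lemma}\label{l.greedy}
A legal sequence in which requests with a common end have equal levels can
be served with overhead 1.
\end{lemma}
\begin{proof}
When $(x,y,k)$ arrives, each end has used fewer than $2^k$ of the strings of
length $k+1$. Take a string that neither has used.
\end{proof}

\section{Conversion in a Band of Levels}\label{s.band}

If only $L$ levels occur, we can name the level and apply
Lemma~\ref{l.greedy}, at overhead $\log L+O(1)$. Here we let about $\log L$
levels share one name.

\begin{lemma}[Band Lemma]\label{l.band}
Given an interval of $L\ge4$ consecutive integers, we can serve every legal
sequence with levels in that interval with overhead
$\log L-\log\log L+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Let $h=2^e$ be the power of two with
$\frac18\log L<h\le\frac14\log L$. We distinguish three kinds of requests,
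and two initial bits of the assigned string tell the kind. Requests of level
below $2h$ are served by naming the level, with overhead $\log h+O(1)$.

Cut the other levels into groups of $h$ consecutive ones, the last possibly
shorter. For a group with least level $\kappa$ put $\Theta=2^{\kappa-e-2}$.
A request in the group is {\em light} if one of its ends has had fewer than
$\Theta$ earlier requests in the group. We choose such an end as the
{\em guest} and call the other the {\em host}. The remaining requests are
{\em heavy}.

\step{Light requests}
Give each group $3h$ {\em pages}. All pages together have names of one fixed
length $\log L+O(1)$. A request of level $k$ receives the name of a page
followed by a suffix of $k-e$ bits, so the overhead is as claimed.

A host keeps a current page for each level $k$ of the group. After placing
$2^{k-e-1}$ requests there as host, it closes the page and takes one that it
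has not yet used as host. A closed page accounts for load $1/(2h)$. So there
are at most $2h$ closed and $h$ current pages, and $3h$ pages suffice.

Consider the $2^{k-e}$ suffixes in the host's current page. An earlier
request in the group excludes at most $2^{k-\kappa}$ of them. The earlier
requests of the guest therefore exclude less than a quarter. The host has
been a guest at most $\Theta$ times in this group, which excludes at most
another quarter. Its requests as host exclude less than half. Hence a suffix
is available.

\step{Heavy requests}
An end of a heavy request has load at least
$\Theta2^{-\kappa-h}=2^{-h}/(4h)$ in that group. Thus the heavy requests at
any string have at most $M=4h^22^h$ different levels. Take a prime $q$ with
$L^{1/3}\le q\le2L^{1/3}$. For large $L$ we have $4M<q$. Attach distinct
polynomials $P_k$ of degree at most 2 over $\mathbb F_q$ to the levels, as in
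the cover-free families of \cite{KS,Li}.

For a heavy request of level $k$, choose $\xi\in\mathbb F_q$ such that
$P_k(\xi)\ne P_{k'}(\xi)$ for every level $k'\ne k$ of an earlier heavy
request at either end. At most $4M$ values of $\xi$ are excluded. Put the
request in the class $(\xi,P_k(\xi))$. Two requests with a common end and
different levels are in different classes, by the choice made for the later
one. Name the class and apply Lemma~\ref{l.greedy} within it. The overhead is
$\frac23\log L+O(1)$.
\end{proof}

\section{Conversion at Large Distance}\label{s.large}

We now serve infinitely many levels with constant overhead. Each end of a
request will hide an address in the assigned string, and this address tells
it where the string stops. The addresses are disguised by masks, so that the
requests at one string spread evenly over its space. We need two
combinatorial lemmas.

\subsection{Masks}

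A {\em mask of order $r$} is a sequence $h=(h_1,h_2,\ldots)$ of Boolean
functions of a bit sequence $s$, where $h_i$ depends only on the first
$r+4(i-1)$ bits.

\begin{lemma}[Mask Lemma]\label{l.mask}
For $r\ge7$ there is a list of $N=2^{2^{r-7}}$ masks of order $r$, computable
uniformly in $r$, with the following property. For any two members $h,h'$,
any $i\ge1$ and any $\tau\in\{0,1\}^i$, a uniformly random $s$ satisfies
\[
 \Pr[\,h_j(s)\oplus h'_j(s)=\tau_j\text{ for all }j\le i\,]
 \le\tfrac32\,2^{-i}.
\]
\end{lemma}
\begin{proof}
We obtain the bound $(\frac32-2^{-i-1})2^{-i}$ by induction on $i$. It is
trivial for $i=0$. Put $m=r+4(i-1)$ and choose the $i$th functions of all
masks independently at random. Fix $h,h',\tau$, and let
$S\subseteq\{0,1\}^m$ be the set satisfying the first $i-1$ equations. Then
$\#S\le3\cdot2^{m-i}$. The induction step holds if at most
$\#S/2+2^{m-2i-1}$ members of $S$ satisfy the last equation.

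Hoeffding's inequality \cite{Ho} says that $\#S$ fair coins give more than
$\#S/2+d$ heads with probability at most $\exp(-2d^2/\#S)$. Here this is at
most $\exp(-2^{r+i}/96)$. The number of conditions is at most
$N^22^{i-1}\le2^{2^{r+i-7}}$. So a good choice exists, and exhaustive search
finds it.
\end{proof}

Fix $\varepsilon=2^{-5}$ and $\delta=2^{-12}$. The following is the usual
second moment argument behind the Johnson bound.

\begin{lemma}\label{l.few}
Let $B_1,\ldots,B_m$ be events of probability $\pi>0$ whose pairwise
intersections have probability at most $\frac32\pi^2$. If $\Pr W\le\delta$
and $\Pr(W\cap B_j)>\varepsilon\pi$ for all $j$, then $m<1/\pi$.
\end{lemma}
\begin{proof}
Cauchy--Schwarz, applied to $1_W$ and $\sum_j1_{B_j}$, gives
$(m\varepsilon\pi)^2\le\delta(m\pi+\frac32m^2\pi^2)$. If $m\pi\ge1$, then
$\varepsilon^2\le\frac52\delta$, which is false.
\end{proof}

\subsection{Constant overhead}

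\begin{theorem}\label{t.const}
Let $D\ge0$ be an integer, let $\alpha$ be a computable function from strings
to natural numbers, and put $\beta=\alpha-D$. Consider a legal sequence of
requests $(x,y,6k)$ with $\alpha(x)\le\beta(y)\le k$, and call
$(\alpha(x),\beta(y))$ the {\em type} of the request. Suppose that for all
$a\le b$:
\begin{itemize}
\item[(i)] at most $2^{2^{6a}}$ strings $z$ with $\alpha(z)=a$ occur as ends;
\item[(ii)] the requests of type $(a,b)$ have at most $2^{2^{4a+2b+3}}$
different second ends.
\end{itemize}
Then the sequence can be served with overhead 132, uniformly in $\alpha$
and $D$.
\end{theorem}

\begin{proof}
Add 3 to $\alpha$ and $\beta$, and add 22 to every $k$. It suffices to give
each modified request a string of exactly $6k$ bits. Now $3\le a\le b$ and
$k>b^+:=b+18$, all loads are at most $2^{-26}$, and the bounds in (i) and
(ii) have become $2^{2^{6a-18}}$ and $2^{2^{4a+2b-15}}$. All masks below come
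from the lists of Lemma~\ref{l.mask}.

\step{1. Addresses}
A {\em word} is a sequence of six-bit {\em letters}, and in this proof length
is counted in letters. Let $u_j,v_j$ be the first two bits of the $j$th
letter. Fix a type $(a,b)$ and put $g=\lceil(a+b)/2\rceil$. The {\em seed}
$s$ of a word consists of its first $a$ letters, followed by the last four
bits of each later letter. A word of length $k$ has
\begin{align*}
 \text{the left address }&(u_{a+i}\oplus h_i(s))_{1\le i\le k-a}
   &&\text{under a mask $h$ of order }6a,\\
 \text{the right address }&(v_{g+i}\oplus h_i(s))_{1\le i\le k-g}
   &&\text{under a mask $h$ of order }6a+4(g-a).
\end{align*}
In both cases $h_i(s)$ depends only on letters preceding the one with which
it is combined. So comparable words have comparable addresses.

A {\em left set} consists of all words of length $k$ with a given left
address under a given mask. It has density $2^{-(k-a)}$ among the words of
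that length. A {\em right set} is defined likewise and has density
$2^{-(k-g)}$. A uniform word in a left set, in a right set, or in the
intersection of one of each, can be generated letter by letter. The
prescribed bits are computed from earlier letters and all other bits are fair
coins. This has two consequences.
\begin{itemize}
\item[(A)] A left set and a right set of the same length are independent
events, whatever their types. A prefix of a uniform word in their
intersection is uniform in the intersection of the corresponding shorter
sets.
\item[(B)] Fix the type and the length. Conditioned on a left set, right sets
with different masks have equal probability $\pi$, and their pairwise
intersections have probability at most $\frac32\pi^2$. The same holds with
left and right exchanged.
\end{itemize}
For (B), note that the seed and the bits $v_j$ with $j>g$ remain independent
fair coins in a left set. Membership in two right sets fixes $k-g$ bits of
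$h(s)\oplus h'(s)$ and then $k-g$ of the bits $v_j$. Apply
Lemma~\ref{l.mask}. The other case is symmetric.

\step{2. Roles}
When a string $z$ first occurs, give it the first unused mask $h^z$ of order
$6\alpha(z)$. For a word $p$, let $\rho_z(p)$ be the third bit of letter
$\beta(z)+1$. If $D=0$, add to this bit, modulo 2, the value of $h_1^z$ on
the first $\alpha(z)$ letters. If $\beta(z)<0$, then $z$ is never a second
end, and we put $\rho_z=0$. A request $(x,y,6k)$ will receive a word with
\begin{equation}\label{e.role}
 \rho_x(p)=0,\qquad\rho_y(p)=1.
\end{equation}
In the intersection of a left and a right set of the type and length of the
request, (\ref{e.role}) has probability at least $1/8$. Indeed, third bits
are never prescribed, so the probability is at least $1/4$ if
$\beta(x)<\beta(y)$. Otherwise $D=0$ and $a=b$. Then the first $a$ letters
are uniform, $h_1^x$ and $h_1^y$ differ on them with probability at least
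$1/4$, and the third bit is right with conditional probability $1/2$.

\step{3. Chunks and regions}
For each type and each $k$, a first end $x$ keeps two left sets under $h^x$,
its {\em current chunk} and its {\em reserve chunk}. Likewise a second end
$y$ keeps two right sets. Chunks are created when first needed. Each request
will be placed in one chunk of each end, and its word is then {\em used} in
these two chunks. When a fraction $\delta$ of a current chunk has been used,
the chunk is closed and replaced. Reserve chunks are never replaced.

The addresses of all left chunks of $x$ are chosen pairwise incomparable by
Kraft--Chaitin. The right chunks of $y$ are taken from {\em regions}. A
region of type $(a,b)$ is a right set of length $b^+$ with the all-zero
address, under a mask to be chosen in Step 5. The string $y$ keeps one
current region for each type. A new chunk has the mask of that region and an
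address extending the zero address. Within a region, these addresses are
chosen pairwise incomparable by Kraft--Chaitin. If the total density of the
chunks would exceed that of the region, $y$ abandons the region and opens a
new one. Since $k>b^+$, an abandoned region is more than half filled with
chunks.

\step{4. There is enough space}
The closed chunks of a string have total density at most
$2^{-26}/\delta=2^{-14}$. The current and reserve left chunks of $x$ have
total density at most
$2\sum_{b\ge a}\sum_{k>b^+}2^{-(k-a)}=2^{-16}$. So Kraft--Chaitin applies at
$x$.

At $y$, the current regions have total density at most
\[
 \sum_{a\le b}2^{-(b^+-g)}\le2^{-18}\sum_{d\ge0}2^{-\lfloor d/2\rfloor}
 =2^{-16}.
\]
The current and reserve right chunks have total density at most twice this
bound. Hence the densities of all regions of $y$ sum to at most
$2(2^{-14}+2^{-15})+2^{-16}<\delta$.

\step{5. Choice of a region}
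Suppose that $y$ opens a region $R$ of type $(a,b)$. Let $W$ be the union of
its earlier regions of all types. They all have length $b^+$. Call a left set
of length $b^+$ a {\em test} if its mask is among the first $2^{2^{6a-18}}$
of order $6a$. We choose for $R$ a mask not yet given to any region of this
type, at any string, such that
\begin{equation}\label{e.region}
 \#(W\cap A'\cap R)\le\varepsilon\,\#(A'\cap R)
 \quad\text{for every test }A'.
\end{equation}
To see that this is possible, put $X=2^{4a+2b}$. By (A) and Step 4, $W$ has
relative density at most $\delta$ in each test. By (B) and
Lemma~\ref{l.few}, each test excludes fewer than $2^{b^+}$ masks. There are
at most $2^{X/2^{18}}2^{b^+}$ tests. Also, at most $2^{X/2^{15}}$ strings
have regions of this type, and each has at most $2^{b^+}$ of them by Step 4.
Altogether, the number of unavailable masks is at most
\[
 2^{X/2^{15}+2b+37}<2^{X/2^7},
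\]
because $X/2^8\ge2^{2b+4}\ge2b+37$. The list contains at least $2^{X/2^7}$
masks, since its order is at least $4a+2b$.

\step{6. Choice of the chunks}
Say that a chunk $A$ is {\em crowded for} $B$ if more than a fraction
$\varepsilon$ of $A\cap B$ has been used in $A$. Let a request $(x,y,6k)$
arrive. Let $A_0,A_1$ be the current and reserve chunks of $x$ for its type
and length, and let $B_0,B_1$ be those of $y$. Put $A=A_1$ if $A_0$ is
crowded for $B_0$ or for $B_1$, and $A=A_0$ otherwise. Define $B$
symmetrically. We claim that neither of $A,B$ is crowded for the other.

For a current chunk this holds by definition. To treat $A_1$, count the
requests diverted to it while a fixed chunk $A_0$ was current. Each has a
right chunk for which $A_0$ was crowded, and $A_0$ stays crowded for it. By
legality these chunks belong to different strings, so their masks are
different. At most a fraction $\delta$ of $A_0$ is ever used. By (B) and
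Lemma~\ref{l.few}, there are fewer than $2^k$ such requests.

By Step 4, $x$ has at most $2^k$ chunks of length $k$. So at most $4^k$ words
are ever used in $A_1$. But $\#(A_1\cap B)\ge64^k/4^k=16^k$ by (A), and
$4^{-k}<\varepsilon$. The same argument applies to $B_1$, since different
first ends have different masks. This proves the claim.

\step{7. Choice of the word}
Assign to the request a word $p\in A\cap B$ that satisfies (\ref{e.role}), is
unused in $A$ and in $B$, and has no prefix in a region of $y$ older than the
region of $B$. The first condition holds on at least $1/8$ of $A\cap B$. Each
of the other three fails on a fraction at most $\varepsilon$, by Step 6 and
by (\ref{e.region}) together with (A). Since $3\varepsilon<1/8$, such a word
exists.

Finally, suppose that two requests with a common end $z$ receive comparable
words. Both words have length greater than $\beta(z)+18$, so they have the
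same value of $\rho_z$. Hence $z$ is the first end of both requests or the
second end of both. In the latter case the two chunks belong to the same
region, namely the oldest region of $z$ containing the common prefix of
length $\beta(z)+18$. In either case the chunks have comparable addresses, so
they are the same chunk. Then the words are equal, although the later one was
unused. This contradiction completes the proof.
\end{proof}

\section{Max Distance}\label{s.max}

\subsection{Upper bound}

\begin{theorem}\label{t.upper}
For all $x\ne y$, with $i=\lfloor\log(t(x,y)+2)\rfloor$,
\[
 E_0(x,y)\lea E_1(x,y)+i-\log i+K(i).
\]
In particular, $E_0(x,y)\eqa E_1(x,y)$ whenever
$E_1(x,y)\ge\log\max\{l(x),l(y)\}$.
\end{theorem}

\begin{proof}
Let $\lambda(z)$ be the least $j\ge0$ with $l(z)<64^j$. Fewer than $2^{64^j}$
strings have $\lambda(z)\le j$. For $i\ge1$ put $T=2^{i+c}$, where $c$ is a
sufficiently large constant. We serve the following classes of standard
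requests $(x,y,6k)$, uniformly in $i$. Recall that
$\lambda(x)\le\lambda(y)$.
\begin{enumerate}
\item $k<2T$. Lemma~\ref{l.band} gives overhead $i-\log i+O(1)$.

\item $|k-\lambda(x)|\le T$ and $|k-\lambda(y)|\le T$. Apply
Lemma~\ref{l.band} separately for each value of $\lfloor k/T\rfloor$. A
string meets at most three consecutive values, so it suffices to prefix the
value modulo 3. The overhead is $i-\log i+O(1)$.

\item $k\ge T$ and $K(x),K(y)<64^T$. This class is enumerable and involves
fewer than $2^{2^{6T}}$ strings. Theorem~\ref{t.const} applies with
$\alpha\equiv T$ and $D=0$.

\item $k\ge3\lambda(y)$. Theorem~\ref{t.const} applies with
$\alpha=3\lambda$ and $D=0$, because fewer than $2^{2^{2a}}$ strings have
$\alpha(z)=a$.

\item $\lambda(x)\le\lambda(y)-D\le k\le3(\lambda(y)-D)$, with one class for
$D=0$ and one for $D=T$. Use Theorem~\ref{t.const} with $\alpha=\lambda$.
Condition (i) is clear. Each string is an end of at most $64^{3b}$ requests
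with $k\le3b$. So type $(a,b)$ has at most
$2^{64^a+18b}\le2^{2^{4a+2b+3}}$ second ends, which is (ii).
\end{enumerate}
Given $x,y$, take $i$ as in the statement, and let $k$ be least with
$6k>E_1(x,y)$. By Lemma~\ref{l.machine} it is enough to show that
$(x,y,6k)$ lies in one of the classes. We may assume $k\ge2T$.

One of the three quantities in (\ref{e.t}) is less than $2^{i+1}$, and it is
not $E_1$. If it is $\log K(x,y)$, we are in class 3. Otherwise
$E_1>\log n-2^{i+1}$, which gives $k\ge\lambda(y)-T$. If $k\ge\lambda(y)$, we
are in class 4 or in class 5 with $D=0$. If $k<\lambda(y)$ and
$\lambda(x)>\lambda(y)-T$, we are in class 2. In the remaining case
$\lambda(y)-T>k-T\ge k/2$, and we are in class 5 with $D=T$.
\end{proof}

\subsection{Lower bound}

An {\em $m$-cell} is the set of infinite binary sequences extending a given
string of length $m$. Let $\mu$ be the uniform measure. The {\em shadow}
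$\Sh_m(F)$ of a set $F$ is the union of the $m$-cells meeting it.

We now issue requests ourselves and let $U$ serve them. To {\em play a star}
with parameters $(k,\ell)$, take a string, the {\em center}, and $2^k$ other
strings, the {\em leaves}. Issue a request of level $k$ between the center
and each leaf. For each request, wait for a program of length at most $\ell$
that converts the two ends into each other. Pad it with zeros to length
$\ell$, and give the resulting $\ell$-cell to both ends. If the wait never
ends, some request of the star has $E_0>\ell$.

No pair will be requested twice. Since $U$ is a prefix machine, the cells of
any one string are then disjoint. In particular, the cells of a star are
disjoint and have total measure $2^{k-\ell}$. Moreover, a new $\ell$-cell of
a string avoids the $\ell$-shadow of its earlier, smaller cells.

\begin{lemma}[Star Lemma]\label{l.star}
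There is an integer $c\ge0$ with the following property. Let
$1\le\ell_0<\dots<\ell_S$ and $g_1,\ldots,g_S\ge0$ be integers with
\[
 \sum_{s=1}^S2^{\ell_{s-1}-\ell_s}\le1,\qquad\sum_{s=1}^S2^{-g_s}>3 .
\]
For every $n\ge2^{\ell_S+c}$ there are $s\ge1$ and distinct
$x,y\in\{0,1\}^n$ with $E_1(x,y)\le\ell_s-g_s+c$ and $E_0(x,y)>\ell_s$.
\end{lemma}

\begin{proof}
Call $s$ {\em active} if $g_s<\ell_{s-1}$. Since
$\sum_s2^{-\ell_{s-1}}<1$, the sum of $2^{-g_s}$ over the active $s$ exceeds
2. Put $B=2^{\ell_S}$. Start with a pool of $2^{3B+1}$ leaves and perform
stages $s=S,\ldots,1$. At the start of stage $s$, the cells of every leaf in
the pool will have the same $\ell_s$-shadow $G_s$, with $G_S=\emptyset$. If
$s$ is not active, just put $G_{s-1}=\Sh_{\ell_{s-1}}(G_s)$.

In an active stage, let $F$ denote the current $\ell_{s-1}$-shadow of the
cells of a leaf. It contains $G_s$, and its measure will be the same for all
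leaves in the pool. While $\mu(F\setminus G_s)<2^{-g_s-1}$, play the
following round. Classify the leaves by their sets $F$. Divide each class
into groups of $2^{\ell_s-g_s}$ leaves and discard the remainders. On each
group play a star with a new center and parameters $(\ell_s-g_s,\ell_s)$. Its
cells avoid $G_s$ and have total measure $2^{-g_s}$, so at least half of them
lie outside $F$. Keep only the leaves that received such a cell. For each of
them, $F$ grows by exactly one $\ell_{s-1}$-cell.

The stage has at most $2^{\ell_{s-1}-g_s-1}$ rounds. It therefore adds less
than $2^{\ell_{s-1}-\ell_s}$ to the load of a leaf, and the whole sequence is
legal. At the end of the stage keep the largest class, and let $G_{s-1}$ be
its set $F$. Then $\mu(G_{s-1})\ge\mu(G_s)+2^{-g_s-1}$.

The pool is large enough. There are at most $2^{B/2}$ classes at any time,
and a group has at most $B\le2^{B/2}$ leaves. So a round discards at most
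$2^B$ leaves as remainders, and it divides a pool of size at least $2^{B+1}$
by at most 4. There are at most $B/2$ rounds in all. The selections at the
ends of stages divide the pool by at most $\prod_s2^{2^{\ell_{s-1}}}\le2^B$.
Thus the pool never falls below $2^{B+1}$.

The procedure involves $2^{O(B)}$ strings. It depends only on $n$, the
$\ell_s$ and the numbers $\min\{g_s,\ell_{s-1}\}$, and the last two lists
have a self-delimiting code of $O(B)$ bits. For large $c$ we can therefore
use strings of length $n$ beginning with this code. Different procedures then
use disjoint sets of strings. Running all of them together gives one legal
enumerable sequence, so a request of stage $s$ has $E_1\le\ell_s-g_s+c$ for
an absolute constant $c$. If all stages ended, we would have $\mu(G_0)>1$.
Hence some wait never ends.
\end{proof}

\subsection{The optimal error term}

For distinct strings of length $n$ write $u=\max\{0,\log n-E_1\}$.
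Theorem~\ref{t.upper} gives $E_0\lea E_1+u/2$. If $u>0$, the right-hand side
is $\log n-u/2$. So there is an integer $c'\ge0$ such that
\begin{equation}\label{e.near}
 E_0(x,y)>\ell\ \text{ and }\ \ell\le\log n
 \quad\text{imply}\quad u\le2(\log n-\ell)+c'.
\end{equation}

\begin{theorem}[Optimal Conversion Theorem]\label{t.main}
Let $f:\mathbb N\to\mathbb N$ be nondecreasing.

{\rm (i)} If $f$ is computable and satisfies (\ref{e.series}), then for all
$x\ne y$
\[
 E_1(x,y)\le E_0(x,y)\lea E_1(x,y)+f(t(x,y)).
\]

{\rm (ii)} If the series (\ref{e.series}) diverges, then each of
$E_0-E_1-f(E_1)$ and $E_0-E_1-f(\lfloor u\rfloor)$ is unbounded above on
pairs of distinct strings of equal length. In particular, the upper bound in
{\rm (i)} fails.
\end{theorem}

\begin{proof}
(i) For $i\ge1$, each of the $2^{i-1}$ terms of (\ref{e.series}) with
$2^{i-1}-2<t\le2^i-2$ is at least $2^{-f(2^i-2)}/i$. Therefore
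$\sum_i2^{i-\log i-f(2^i-2)}$ converges, and
$i-\log i+K(i)\lea f(2^i-2)$. The number $i$ in Theorem~\ref{t.upper}
satisfies $2^i-2\le t(x,y)$, and the claim follows.

(ii) Put $m_0=0$ and $m_j=m_{j-1}+\lceil2\log(j+1)\rceil$. Then
$\sum_{j\ge1}2^{m_{j-1}-m_j}<1$. For fixed integers $p\ge1$ and $q\ge0$,
\begin{equation}\label{e.div}
 \sum_j2^{-f(pm_j+q)}=\infty .
\end{equation}
Indeed, there are $O(\log(j+2))$ values of $t$ with
$pm_j+q\le t<pm_{j+1}+q$, and each contributes at most
$2^{-f(pm_j+q)}/\log(j+2)$ to (\ref{e.series}). Let $C\ge0$ be an integer.

First take $\ell_s=m_s+1$ and $g_s=f(\ell_s)+C+c$. By (\ref{e.div}),
Lemma~\ref{l.star} applies for large $S$. The resulting pair has
$E_1\le\ell_s$, and so
\[
 E_1+f(E_1)+C\le\ell_s-g_s+c+f(\ell_s)+C=\ell_s<E_0 .
\]

Next take $\ell_s=1+m_S-m_{S-s}$, $n=2^{\ell_S+c}$ and
$g_s=f(2m_{S-s}+2c+c')+C+c$. Again the lemma applies for large $S$. By
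(\ref{e.near}), the resulting pair has $u\le2m_{S-s}+2c+c'$. Hence
$E_1+f(\lfloor u\rfloor)+C\le\ell_s<E_0$.
\end{proof}

\begin{theorem}\label{t.length}
For $n\ge16$,
\[
 \max_{x,y\in\{0,1\}^n}\big(E_0(x,y)-E_1(x,y)\big)
 \eqa\log\log n-\log\log\log n .
\]
Moreover, whenever $4\le T\le\log n$, there are $x,y\in\{0,1\}^n$ with
\[
 E_1(x,y)\ge\log n-T,\qquad E_0(x,y)-E_1(x,y)\gea\log T-\log\log T .
\]
\end{theorem}

\begin{proof}
($\lea$) The case $x=y$ is trivial, and Theorem~\ref{t.upper} covers
$E_1\ge\log n$. For each $n$, apply Lemma~\ref{l.band} to the standard
requests of level at most $\log n+1$ between strings of length $n$. Requests
for different $n$ have no common end. So all these services form a single
one, and Lemma~\ref{l.machine} charges nothing for $n$.

($\gea$) It suffices to prove the second statement and take $T=\log n$. For
bounded $T$, any pair with $K(y|x)\ge n$ will do. For large $T$ put
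\[
 h=\lceil\log T\rceil,\quad S=\lfloor T/(3h)\rfloor,\quad
 \ell_s=\lfloor\log n\rfloor-c-(S-s)h,\quad g_s=\lfloor\log S\rfloor-2 .
\]
Lemma~\ref{l.star} gives a pair with
$E_0-E_1>g_s-c\eqa\log T-\log\log T$ and $E_0>\ell_0$. By (\ref{e.near}), it
has $u\le2T/3+O(1)\le T$.
\end{proof}

\section{Triangle Inequality}\label{s.triangle}

The distance $E_1$ satisfies the triangle inequality to within a constant
\cite{BGLVZ}. By Theorem~\ref{t.upper}, it follows that
$E_0(x,z)\lea E_0(x,y)+E_0(y,z)$ for all $y$ whenever
$E_1(x,z)\ge\log\max\{l(x),l(z)\}$. Some such condition is necessary. The
reason is that a conversion program is not told in which direction it is
being run.

\begin{theorem}\label{t.direction}
The difference $E_0(x,y)-E_0(0x,1y)$ is unbounded above.
\end{theorem}

\begin{proof}
For all $g,R\ge1$ we run the following procedure, each pair $(g,R)$ on its
own infinite decidable set of strings. Put $\ell_j=jg$ and perform stages
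$j=R,\ldots,1$. Stage $j$ starts with a pool $P_j$ of new strings. The cells
that these strings receive as leaves will have a common $\ell_{j-1}$-shadow
$F_j$, initially empty. As long as some $i$ with $j<i\le R$ violates
\begin{equation}\label{e.escape}
 \mu\big(F_j\setminus\Sh_{\ell_j}(F_i)\big)\ge2^{-g-1},
\end{equation}
play a round. Divide $P_j$ into groups of $2^{\ell_{j-1}}$ leaves and discard
the remainder. On each group play a star with parameters
$(\ell_{j-1},\ell_j)$, whose center is a member of $P_i$ not yet used as a
center. Since $\ell_j\le\ell_{i-1}$, the earlier cells of this center have
$\ell_j$-shadow $\Sh_{\ell_j}(F_i)$. The new cells avoid that shadow and have
total measure $2^{-g}$. So at least half of them lie outside $F_j$. Choose an
$\ell_{j-1}$-cell outside $F_j$ containing the largest number of new cells.
Add it to $F_j$, and keep only the leaves whose new cell lies in it.

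Stage $j$ has at most $2^{\ell_{j-1}}$ rounds. After discarding the
remainder, each round divides the pool by at most $2^{\ell_{j-1}+1}$. We can
therefore compute initial sizes for $P_1,P_2,\ldots,P_R$, in this order, so
that no stage runs out of leaves or centers.

Write each request as $(x,y,k)$ with center $x$ and leaf $y$. A string is a
center at most once. It is a leaf in only one stage, where its load is at
most 1. So the requests $(0x,1y,k)$ from all the procedures form a legal
sequence to which Lemma~\ref{l.greedy} applies. Thus $E_0(0x,1y)\lea k$, with
a constant independent of $g$ and $R$. If some wait never ends, one of its
requests has $E_0(x,y)>k+g$. It remains to show that for each $g$ this
happens for some $R$.

Suppose not. Then for every $R$ there are sets $F_1,\ldots,F_R$ satisfying
(\ref{e.escape}) for all $j<i$, where $F_j$ is a union of
$\ell_{j-1}$-cells. By K\"onig's lemma there is an infinite sequence of this
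kind. A diagonal argument gives an infinite set $I$ of indices and sets $Y_j$
such that, for each $j$, we have $\Sh_{\ell_j}(F_i)=Y_j$ for all large
$i\in I$. Clearly $Y_1\supseteq Y_2\supseteq\cdots$. Choose $m$ with
$\mu(Y_m)<\inf_j\mu(Y_j)+2^{-g-1}$. Choose $j\in I$ with $j>m$ and
$F_j\subseteq Y_m$, and then $i>j$ with $\Sh_{\ell_j}(F_i)=Y_j$. The
left-hand side of (\ref{e.escape}) is at most
$\mu(Y_m\setminus Y_j)<2^{-g-1}$, a contradiction.
\end{proof}

\begin{corollary}
There is no constant $C$ such that $E_0(x,z)\le E_0(x,y)+E_0(y,z)+C$ for all
$x,y,z$.
\end{corollary}
\begin{proof}
We have $E_0(x,0x)\eqa0$. A program that knows the parity of $l(x)$ can tell
from its input whether to add or to delete the first bit. Likewise
$E_0(1y,y)\eqa0$. Two applications of the triangle inequality would now give
$E_0(x,y)\lea E_0(0x,1y)$.
\end{proof}

\section{Relations Between Information Distances}

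The reversible distance $E_2$ of \cite{BGLVZ} is the length of a shortest $p$
with $F(p,x)=y$, for an optimal {\em reversible} prefix machine $F$. This
means that $F(p,\cdot)$ is one-to-one for each $p$, and that the programs
producing any given output also form a prefix-free set. We have
$E_1\lea E_2\lea E_0$, so our upper bounds hold for $E_2$.

The proof of Lemma~\ref{l.star} uses only that programs for different
partners of a leaf, or of a center, are incomparable. No string there is both
a leaf and a center. Hence Theorems \ref{t.main} and \ref{t.length} hold for
$E_2$ as well, with $\lea$ in place of $\le$ in Theorem~\ref{t.main}(i). For
the same reason they hold for all four versions of the prefix distance in
\cite{Ba2}.

Nevertheless $E_2$ and $E_0$ differ. Put $F(p,x)=y$ when $U(p,0x)=1y$ and
$U(p,1y)=0x$. This is a reversible prefix machine, so
$E_2(x,y)\lea E_0(0x,1y)$. By Theorem~\ref{t.direction}, $E_0-E_2$ is
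unbounded. The equality $E_2\eqa E_0$ stated in Section 5 of \cite{BGLVZ}
therefore needs an error term, and that of Theorem~\ref{t.upper} suffices.
In summary, for every computable nondecreasing $f$ satisfying
(\ref{e.series}),
\[
 E_1\lea E_2\lea E_0\lea E_1+f(t),
\]
and neither of the first two inequalities can be reversed. We have not
decided whether $E_2$ satisfies the triangle inequality to within a constant.

\end{document}
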